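\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks]{hyperref}
\setlist{topsep=0.3em,itemsep=0em}
\setenumerate{label={\normalfont(\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bK}{\overset{\scriptscriptstyle\leftrightarrow}{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}
\newtheorem{mainproblem}[mainresult]{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof.}}{\hfill$\blacksquare$\medskip}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Characterisation of the butterfly minors\\ forced by large minimum out-degree}
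\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a classical theorem of Mader, large minimum degree forces every graph as a minor. In digraphs, large minimum out-degree does not even force the complete digraph on three vertices, and it is a basic problem to find out what it does force.

We solve this problem for butterfly minors. A digraph $F$ is a butterfly minor of every digraph of sufficiently large minimum out-degree if and only if its vertices can be arranged in a rooted tree so that every edge leads from a vertex to one of its children or to one of its ancestors. We derive this from a structure theorem: large minimum out-degree forces either a large complete butterfly minor or many disjoint subdigraphs of large minimum out-degree, attached to a binary tree in a prescribed way. As consequences, we determine all subcubic digraphs whose subdivisions are forced by large minimum out-degree, and we obtain a short proof of Lichiardopol's conjecture, recently settled by Albrechtsen and Steiner. The structure theorem relies only on Menger's theorem and on Alon's theorem about disjoint cycles.
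\end{abstract}

\section{Introduction}

A large minimum degree is one of the simplest reasons for a graph to have a rich structure. Mader~\cite{Mad67} proved in 1967 that every graph of sufficiently large minimum degree contains any given graph as a minor, and even a subdivision of it. For digraphs, the corresponding hypothesis is a large minimum out-degree $\delta^+(D)$, and Mader's theorem fails. Thomassen~\cite{Tho85} constructed digraphs of arbitrarily large minimum out-degree that have no directed cycle of even length, and hence no subdivision of the complete digraph $\bK_3$.

The task is therefore to decide \emph{which} digraphs are forced. Large minimum out-degree is known to force subdivisions of, among others,
\begin{itemize}
\item any number of disjoint directed cycles~\cite{Tho83,Alo96},
\item the transitive tournament on four vertices~\cite{Mad96},
\item all oriented paths and all in-trees~\cite{ACH19},
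\item all oriented cycles, and $\bK_3$ minus an edge~\cite{GSS22}, and
\item certain oriented wheels~\cite{LY24}.
\end{itemize}
Mader~\cite{Mad85} conjectured that all acyclic digraphs belong on this list. If one asks for subdigraphs rather than subdivisions, then only certain oriented forests are forced, and these have been characterised~\cite{HKK25,CS25}.

The minor relation of structural digraph theory is that of \emph{butterfly minors}, in which an edge may be contracted if it is the only edge leaving its startpoint or the only edge entering its endpoint. Liu and Yoo~\cite{LY24} asked which digraphs $F$ are butterfly minors of all digraphs of minimum out-degree at least $|V(F)|-1$, and they showed this for in-trees with an added apex source. Behind their question lies the problem of finding the directed form of Mader's theorem.

\begin{mainproblem}\label{prob:main}
Which digraphs are butterfly minors of every digraph of sufficiently large minimum out-degree?
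\end{mainproblem}

We give a complete answer. Call a digraph $F$ a \emph{palm} if there is a rooted tree $T$ on $V(F)$ such that, for every edge $(u,v)$ of $F$, the vertex $v$ is a child or an ancestor of $u$ in~$T$. The edges of $T$ need not be present in $F$. The name refers to the palm trees of Tarjan~\cite{Tar72}, which arise in depth-first search.

\begin{mainresult}\label{main:palm}
A digraph is a butterfly minor of every digraph of sufficiently large minimum out-degree if and only if it is a palm. For palms on $h$ vertices, minimum out-degree $2^{O(h^4\log h)}$ suffices.
\end{mainresult}

All acyclic digraphs are palms, as one sees by taking a path for $T$. In particular, Theorem~\ref{main:palm} applied to bidirected graphs gives back Mader's theorem on minors. Bidirected trees are palms too, and so is every disjoint union of palms. On the other hand, $\bK_3$ is not a palm. Neither is a bidirected star with three leaves together with a further vertex that sends an edge to each leaf.

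Theorem~\ref{main:palm} follows from a structure theorem. Informally, a \emph{$(k,d)$-nest} consists of a binary tree of height $k$, whose nodes are represented by disjoint in-trees, and $2^k$ disjoint subdigraphs of minimum out-degree at least $d$ attached to its leaves. Every directed cycle in one of these subdigraphs is required to send an edge to the in-tree of each node above it (see Definition~\ref{def:nest}).

\begin{mainresult}\label{main:structure}
For every $t\ge2$ there is a number $c(t)=2^{O(t^3\log t)}$ such that, for all $k,d\in\N$, every digraph $D$ with $\delta^+(D)\ge c(t)^k d$ contains $\bK_t$ as a butterfly minor or contains a $(k,d)$-nest.
\end{mainresult}

Following Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{ACH19}, call $F$ \emph{$\delta^+$-maderian} if every digraph of sufficiently large minimum out-degree contains a subdivision of $F$. They asked for a description of these digraphs. We obtain one for \emph{subcubic} digraphs, meaning those with total degrees at most~$3$ and with in- and out-degrees at most~$2$.

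\begin{maincorollary}\label{cor:subcubic}
Every $\delta^+$-maderian digraph is a palm. A subcubic digraph is $\delta^+$-maderian if and only if it is a palm.
\end{maincorollary}

Theorem~\ref{main:structure} also applies to two well-known packing questions. Stiebitz~\cite{Sti95} and Alon~\cite{Alo06} asked whether every digraph of large minimum out-degree can be partitioned into two digraphs of large minimum out-degree. We deduce this for all digraphs excluding a fixed butterfly minor. Lichiardopol~\cite{Lic14} conjectured that large minimum out-degree forces many disjoint directed cycles of distinct lengths. This was proved by Albrechtsen and Steiner~\cite{AS26}, and it now follows in a few lines.

\begin{maincorollary}\label{cor:packing}
Let $t,k\ge 2$ and $d\in\N$.
\begin{enumerate}
\item If $\delta^+(D)\ge c(t)d$ and $\bK_t$ is not a butterfly minor of $D$, then $V(D)$ has a partition into two sets that both induce minimum out-degree at least $d$.
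\item Minimum out-degree $2^{O(k^6\log^2k)}$ forces $k$ disjoint directed cycles of pairwise distinct lengths.
\end{enumerate}
\end{maincorollary}

Finally, we can describe what is gained by assuming large in-degrees as well.

\begin{maincorollary}\label{cor:semi}
A strongly connected digraph $F$ is a butterfly minor of every digraph whose minimum in- and out-degree are both sufficiently large if and only if $F$ or its reverse is a palm.
\end{maincorollary}

\paragraph{Some remarks on the proof and on related work.}
The closest earlier work is that of Albrechtsen and Steiner~\cite{AS26}, which builds on~\cite{Ste22}. From them we take the idea that two disjoint subdigraphs of large minimum out-degree allow an induction, while their absence can be exploited structurally. In the latter case they construct a tangle and apply the Directed Grid Theorem~\cite{KK15} and the Directed Flat Wall Theorem~\cite{GKKK20}, obtaining either a complete butterfly minor or a flat wall. A flat wall suffices for their purpose, but it gives no access to non-planar palms. We show instead that in this case there is always a complete butterfly minor, and we use neither tangles nor walls.

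Three further ideas are borrowed. Growing a maximal connected set goes back to Mader~\cite{Mad67}. Ordering a minimal linkage by its cuts is a technique from the work of Reed, Robertson, Seymour and Thomas~\cite{RRST96} and of Kawarabayashi and Kreutzer~\cite{KK15}. Trees with edges back to ancestors, which give the easy direction of Theorem~\ref{main:palm}, are standard examples in the theory of directed width parameters; see~\cite{BDH12}.

\paragraph{Basic notation and terminology.}
We write $\N=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. Digraphs are finite and have no loops or parallel edges, although $(u,v)$ and $(v,u)$ may both be edges. From now on, paths and cycles are directed and \emph{disjoint} means vertex-disjoint. The statement $\delta^+(H)\ge d$ always includes that $H$ is non-empty. An \emph{$X$--$Y$ path} meets $X$ precisely in its first vertex and $Y$ precisely in its last vertex. For a path or cycle $P$, we denote its subpath from $u$ to $v$ by $P[u,v]$. A \emph{feedback set} of $H$ is a set of vertices that meets every cycle of $H$.

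An \emph{in-tree} is a rooted tree directed towards its root, and an \emph{out-tree} is one directed away from its root. If two in-trees $B,B'$ share only the root of $B$, or if they are disjoint and we add an edge from the root of $B$ to $B'$, then their union is an in-tree with the same root as~$B'$. We use this without comment. In an undirected rooted tree, a node is not its own ancestor. Such a tree is \emph{binary} if each node is a leaf or has exactly two children; in the second case the node is \emph{inner}.

\paragraph{Organisation.}
Section~\ref{sec:prelim} defines nests and relates them to palms. Section~\ref{sec:sketch} states the results we use and outlines the proof. The two main lemmas are proved in Sections~\ref{sec:drain} and~\ref{sec:route}, and Section~\ref{sec:proof} combines them into proofs of Theorems~\ref{main:palm} and~\ref{main:structure}. We deduce the corollaries in Section~\ref{sec:cor} and pose two problems in Section~\ref{sec:conc}.

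\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Butterfly minor]
An edge $(u,v)$ is \emph{contractible} if $u$ has out-degree~$1$ or $v$ has in-degree~$1$. To \emph{contract} it is to identify $u$ with $v$ and discard the resulting loops and repeated edges. A \emph{butterfly minor} of $D$ is any digraph obtained from $D$, up to isomorphism, by repeatedly deleting vertices, deleting edges and contracting contractible edges.
\end{definition}

A \emph{model} of $F$ in $D$ assigns to each $x\in V(F)$ an in-tree $I_x$ and an out-tree $O_x$ in $D$ which have the same root and no other common vertex. The digraphs $I_x\cup O_x$ must be pairwise disjoint, and for each edge $(x,y)$ of $F$ there must be an edge of $D$ from $O_x$ to $I_y$. If we keep only these trees and one such edge for each edge of $F$, then all tree edges can be contracted. So a model shows that $F$ is a butterfly minor of $D$.

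The next notion is central to our proof.

\begin{definition}[Draining]
Let $H$ and $B$ be subdigraphs of $D$. We say that $H$ \emph{drains into} $B$ if every cycle of $H$ contains a vertex from which an edge of $D$ leads to $B$.
\end{definition}

This property survives when we pass to a subdigraph of $H$, or enlarge $B$ or $D$.

\begin{definition}[Frame and nest]\label{def:nest}
Let $T$ be a rooted binary tree. A \emph{$T$-frame} in $D$ is a family $(B_a)_{a\in V(T)}$ of disjoint in-trees in $D$, with roots $r_a$, such that $r_a$ has an out-neighbour in $B_b$ whenever $b$ is a child of $a$. The frame \emph{starts at} $z$ if $z$ lies in the in-tree assigned to the root of $T$.

A \emph{$(k,d)$-nest} consists of a $T$-frame, where $T$ is the complete binary tree with $2^k$ leaves, and pairwise disjoint subdigraphs $H_\ell$, one for each leaf $\ell$, such that
\begin{enumerate}
\item $\delta^+(H_\ell)\ge d$,
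\item $H_\ell$ meets the in-trees of the frame precisely in $r_\ell$, and
\item $H_\ell$ drains into $B_a$ for every ancestor $a$ of $\ell$.
\end{enumerate}
\end{definition}

In the definition of a palm we may equally use a rooted forest. Indeed, making all its other roots children of one root preserves every parent and ancestor relation.

\begin{lemma}\label{lem:closed}
Every butterfly minor of a palm is a palm.
\end{lemma}

\begin{proof}
Let $F$ be a palm, witnessed by a rooted forest $T$. Deleting an edge of $F$ requires no change to $T$. To \emph{suppress} a node means to delete it and to make its children into children of its parent, or into roots if it has no parent. This preserves all parent and ancestor relations among the other nodes, and so it handles vertex deletions.

Let $(u,v)$ be contractible. If $v$ is a child of $u$, we contract the edge $uv$ in $T$ as well. So assume that $v$ is an ancestor of $u$.

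If $u$ has out-degree~$1$, the contraction amounts to deleting $u$ and redirecting the edges that entered $u$ to $v$. Each of these edges starts at the parent or at a descendant of $u$, and thus at $v$ or at a descendant of $v$. So it suffices to suppress $u$.

If $v$ has in-degree~$1$, the contraction amounts to deleting $v$ and letting the edges that left $v$ start at $u$. Let $c$ be the child of $v$ on the tree path to $u$. Make all other children of $v$ into children of $u$, and then suppress $v$. The parent and ancestor relations among the remaining nodes are preserved. Every former out-neighbour of $v$ is now equal to $u$, a child of $u$ or an ancestor of $u$.
\end{proof}

\begin{lemma}\label{lem:nestpalm}
If $D$ contains an $(h,1)$-nest, then every palm on $h$ vertices is a butterfly minor of~$D$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the complete binary tree of height $h$, directed away from its root, with an additional edge from each leaf to each of its ancestors. The nest yields a model of $\Pi$ as follows. Put $I_a=B_a$ for every node $a$, and let $O_a$ consist of $r_a$ alone if $a$ is inner. For a leaf $\ell$, let $O_\ell$ be a maximal path in $H_\ell$ starting at $r_\ell$. Its last vertex has an out-neighbour on it, so it contains all vertices of some cycle of $H_\ell$. Hence it sends an edge to $B_a$ for every ancestor $a$ of $\ell$.

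It remains to find a model in $\Pi$ of a palm $F$ on $h$ vertices, witnessed by a tree $T$. Let $s(x)$ be the number of nodes in the subtree of $T$ rooted at $x$. Working downwards in $T$, we assign to each $x$ a downward tree path $O_x$ in $\Pi$ that starts at a node of height at least $s(x)$ and ends at a leaf. For the root of $T$, start at the root of $\Pi$. Suppose that $O_x=a_1a_2\dots$ is chosen and that $x$ has children $y_1,\dots,y_c$. The child of $a_i$ not on $O_x$ has height at least $s(x)-c\ge s(y_i)$, and we start $O_{y_i}$ there.

These paths are disjoint. Let $I_x$ consist of the first vertex of $O_x$. If $y$ is a child of $x$, then a tree edge leads from $O_x$ to $I_y$. If $y$ is an ancestor of $x$, then the last vertex of $O_x$ sends an edge to $I_y$.
\end{proof}

We need one more piece of terminology. A \emph{$d$-balloon} is the union of a digraph $K$ with $\delta^+(K)\ge d$ and a (possibly trivial) path that meets $K$ precisely in its last vertex. The balloon \emph{starts} at the first vertex of this path. If $K$ is a cycle, we speak of a \emph{lasso}. A set $Z\subseteq V(H)$ is \emph{$d$-splittable} in $H$ if $H$ contains two disjoint $d$-balloons that start in $Z$.

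\section{Auxiliary results and proof sketch}\label{sec:sketch}

\subsection{Auxiliary results}

We use Menger's theorem in the following form. For any two vertex sets $X,Y$ in a digraph, there are a family of disjoint $X$--$Y$ paths and a set, consisting of one vertex from each of them, that meets every $X$--$Y$ path. The only other published result needed for Theorems~\ref{main:palm} and~\ref{main:structure} is the following.

\begin{theorem}[Alon~\cite{Alo96}]\label{thm:alon}
Every digraph $D$ with $\delta^+(D)\ge64k$ contains $k$ disjoint cycles.
\end{theorem}

\begin{observation}\label{obs:indep}
A digraph with at least $2qt$ vertices, all of out-degree less than $q$, has an independent set of size $t$.
\end{observation}

\begin{proof}
Every subgraph of its underlying graph has a vertex of degree at most $2q-2$. So this graph is $2q$-colourable.
\end{proof}

\subsection{Proof sketch}

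The heart of Theorem~\ref{main:structure} is the case $k=1$. For undirected graphs, Mader contracts a maximal connected set and continues inside its neighbourhood, where every vertex sees that set. We ask for less. We want an in-tree $B$ and a subdigraph $H$ of large minimum out-degree in which every \emph{cycle} sees $B$. This can be achieved by growing $B$ maximally and then deleting some edges. Since draining is inherited by subdigraphs, the step can be repeated inside $H$, and this produces many in-trees into all of which the final $H$ drains.

We must also be able to return from these in-trees to $H$. We therefore grow them as the inner nodes of a frame whose leaves have their roots in $H$. If two of these roots lead to disjoint subdigraphs of large minimum out-degree, then we have found a $(1,d)$-nest. If not, Lemma~\ref{lem:drain} turns one leaf into an inner node while keeping the roots of all other leaves inside the remaining digraph.

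Eventually we have many in-trees, each with a private path into $H$, and the in-neighbours of each in-tree form a feedback set of $H$. To obtain a complete minor, we extend some of the private paths to disjoint out-trees that meet all the relevant feedback sets. This is a linkage problem, and large degrees or high connectivity alone do not solve such problems in digraphs~\cite{Tho91}. What helps here is that a single cycle meets all the feedback sets. In Lemma~\ref{lem:routing} we either give each path a cycle of its own, or find many cycles around which the paths can be rotated.

\section{Draining into an in-tree}\label{sec:drain}

Our first lemma says that a given set of vertices can either be left behind or be turned into a feedback set.

\begin{lemma}\label{lem:dichotomy}
Let $d,m\in\N$, let $G$ be a digraph, and let $Z$ be a set of $m$ vertices that is not $d$-splittable in $G$. Let $Y\subseteq V(G)$, and let $f\colon V(G)\to\N$ satisfy $f(v)\ge d$ and $d_G^+(v)\ge f(v)+d+m$ for all $v$. Then one of the following holds.
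\begin{enumerate}
\item There is a subdigraph $K\subseteq G-Y$ with $d_K^+(v)\ge f(v)$ for all $v\in V(K)$, and there are $m$ disjoint $Z$--$V(K)$ paths in $G$.
\item There is a subdigraph $G'\subseteq G$ containing $Z$ such that $\delta^+(G')\ge d$ and $G'-Y$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the union of all subdigraphs of $G-Y$ in which every vertex $v$ has out-degree at least $f(v)$. It may be empty. Suppose that (i) fails for $K$. By Menger's theorem, there are fewer than $m$ disjoint $Z$--$V(K)$ paths and a set $S$, consisting of one vertex from each, that meets all $Z$--$V(K)$ paths. Let $R$ be the set of vertices reachable from $Z\setminus S$ in $G-S$. Then $R$ contains a vertex of $Z$ and is disjoint from $K$. Every $v\in R$ has at least $f(v)+d$ out-neighbours in $R$.

Suppose that some $z\in Z$ lies in $S$, and let $Q$ be the path of our family that starts at $z$. As $Q-z$ avoids $S$ and $Q$ ends outside $R$, the path $Q$ avoids $R$. Then $Q\cup K$ and $G[R]$ are disjoint $d$-balloons starting in $Z$, a contradiction. Hence $Z\subseteq R$.

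Since $R$ is disjoint from $K$, every non-empty $X\subseteq R\setminus Y$ contains a vertex $v$ with fewer than $f(v)$ out-neighbours in $X$. So we can order $R\setminus Y$ such that each vertex $v$ has fewer than $f(v)$ later out-neighbours. Obtain $G'$ from $G[R]$ by deleting all edges that go forward in this order. Then $G'$ satisfies (ii).
\end{proof}

\begin{lemma}\label{lem:drain}
Let $d,m\in\N$, and let $H$ be a digraph with $\delta^+(H)\ge d+2m(d+m)$. Let $Z=\{z_1,\dots,z_m\}$ be a set of $m$ vertices that is not $d$-splittable in $H$. Then $H$ contains disjoint in-trees $B_1,\dots,B_m$ with $z_i\in V(B_i)$, and a subdigraph $H'$ with $\delta^+(H')\ge d$ that meets each $B_i$ precisely in its root and drains into one of them.
\end{lemma}

\begin{proof}
Put $q=m(d+m)$. A \emph{system} is a family $(B_1,\dots,B_m)$ of disjoint in-trees in $H$ with $z_i\in V(B_i)$. A subdigraph $G\subseteq H$ \emph{supports} the system if it meets each $B_i$ precisely in its root. In that case the set of roots is not $d$-splittable in $G$, since two disjoint balloons could be extended backwards through the in-trees to start in $Z$.

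Among all systems supported by some $G$ with $\delta^+(G)\ge d+q$, choose $(B_1,\dots,B_m)$ with as many vertices as possible. There is such a system, because $H$ supports the system of one-vertex trees. Let $r_i$ be the root of $B_i$, and obtain $G_0$ from $H$ by deleting all non-root vertices of the system. Then $G\subseteq G_0$.

We have $\delta^+(G_0)\ge d+q$. Indeed, a vertex of smaller out-degree in $G_0$ would lie outside $G$ and have an out-neighbour in some $B_i$. We could add it to $B_i$, contrary to maximality.

Let $Y_i$ be the set of vertices of $G_0$ that have an out-neighbour in $B_i$, and let $Y=Y_1\cup\dots\cup Y_m$. The vertices of $G_0-Y$ have out-degree at least $d+2q$ in $G_0$. For $0\le j\le m$ and $v\in V(G_0)$, define
\[
f_j(v)=(m-j)(d+m)+\begin{cases}d&\text{if }v\in Y,\\ d+q&\text{if }v\notin Y.\end{cases}
\]
Thus $d^+_{G_0}(v)\ge f_0(v)$ for all $v$.

For $j=1,\dots,m$ in turn, we try to find a subdigraph $G_j\subseteq G_{j-1}-Y_j$ in which every vertex $v$ has out-degree at least $f_j(v)$, and to extend the current system to one supported by $G_j$. To do so, apply Lemma~\ref{lem:dichotomy} to $G_{j-1}$, the current roots, the set $Y_j\cap V(G_{j-1})$ and the function $f_j$. In outcome~(ii), the subdigraph $G'$ supports the current system and drains into $B_j$, which proves the lemma. In outcome~(i), put $G_j=K$ and extend each in-tree along the path that starts at its root.

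Suppose that outcome~(i) occurs $m$ times. Then $G_m$ avoids $Y$, and so $\delta^+(G_m)\ge d+q$. By maximality all the extensions were trivial, so $G_m$ contains $r_1,\dots,r_m$. As $G_m$ avoids $Y$, none of its edges ends in a root. Choose an edge $(r_1,w)$ of $G_m$ and add it to $B_1$, making $w$ the new root. The resulting system is larger and is supported by $G_m-r_1$, which still has minimum out-degree at least $d+q$. This is a contradiction.
\end{proof}

\section{Routing through feedback sets}\label{sec:route}

Throughout this section we fix $t\ge2$ and put
\[
n=t^2+t,\quad s=t^2(t^2+1),\quad L=3n(t+sn^{t+1}),\quad N=2nt,\quad M=64(2t^2L+N)+N.
\]
Note that $N=O(t^3)$ and $M=t^{O(t)}$. Our aim is the following.

\begin{lemma}\label{lem:routing}
Let $H$ be a digraph with $\delta^+(H)\ge M$, let $Z=\{z_1,\dots,z_N\}$ be a set of $N$ vertices, and let $Y_1,\dots,Y_N$ be feedback sets of $H$. Then there are a set $I\subseteq[N]$ of size $t$ and disjoint out-trees $O_i\subseteq H$ for $i\in I$, such that $O_i$ has root $z_i$ and meets $Y_j$ for every $j\in I$.
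\end{lemma}

We keep the notation of this lemma for the whole section, and call such a family of out-trees a \emph{solution}. A lasso has a spanning path that begins at its starting vertex, and this path meets every feedback set. So $t$ disjoint lassos starting in $Z$ yield a solution. We first describe a second source of solutions.

\subsection{Spools}

\begin{definition}[Spool]
A \emph{spool} consists of disjoint paths $P_0,\dots,P_t$ starting in $Z$ and disjoint cycles $C_1,\dots,C_s$ such that
\begin{enumerate}
\item every intersection $P_a\cap C_k$ is a non-empty path,
\item each $P_a$ meets $C_1,\dots,C_s$ in this order, and
\item each $C_k$ meets $P_0,\dots,P_t$ in this cyclic order.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:spool}
If $H$ contains a spool, then there is a solution.
\end{lemma}

\begin{proof}
We read indices of paths modulo $t+1$. Let $x_{a,k}$ be the first vertex of $P_a\cap C_k$. The \emph{sector} $Q_{a,k}$ is the subpath of $C_k$ from $x_{a,k}$ up to, but not including, $x_{a+1,k}$. The sectors partition $V(C_k)$, and $Q_{a,k}$ meets none of the paths other than $P_a$.

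Let $I$ be the set of all $i$ such that $z_i$ is the first vertex of one of $P_1,\dots,P_t$. We grow the out-trees $O_i$ in $s$ steps. At any time they \emph{sit on} distinct paths, so that exactly one path is vacant. Initially, the tree sitting on $P_a$ is the initial segment of $P_a$ up to $x_{a,1}$, and $P_0$ is vacant. Step $k$ has three parts.
\begin{itemize}
\item For each non-vacant $P_a$, we add $Q_{a,k}$ to the tree sitting on it.
\item We may then perform a \emph{shift}. If $P_{a+1}$ is the vacant path, this extends the tree on $P_a$ by the edge of $C_k$ that enters $x_{a+1,k}$. From now on this tree sits on $P_{a+1}$.
\item If $k<s$, we extend each tree along the path $P_a$ on which it now sits, up to $x_{a,k+1}$.
\end{itemize}
Before step $k$, the trees use only vertices of the paths and of $C_1,\dots,C_{k-1}$. They contain no vertex of any $P_a$ after $x_{a,k}$, and they contain $x_{a,k}$ precisely if $P_a$ is not vacant. It follows inductively that they remain disjoint out-trees.

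Any $t$ successive shifts move every tree on to the next path. So at most $t^2$ shifts bring a prescribed tree onto a prescribed path. Divide the steps into $t^2$ blocks of $t^2+1$ consecutive steps, one block for each pair $(i,j)\in I^2$. Let $k$ be the last step in the block of $(i,j)$. The feedback set $Y_j$ meets $C_k$, say in the sector $Q_{a,k}$. We use the earlier steps of the block to bring $O_i$ onto $P_a$. After step $k$, the tree $O_i$ then meets $Y_j$.
\end{proof}

\subsection{Sweeping along a minimal linkage}

\begin{lemma}\label{lem:sweep}
Let $\cC$ be a family of disjoint cycles in $H$, and let $X\subseteq V(H)$. Let $\cP$ be a family of $n$ disjoint $Z$--$X$ paths which, among all such families, uses the fewest edges outside the cycles of $\cC$. If at least $t^2$ paths of $\cP$ each meet at least $L$ cycles of $\cC$, then there is a solution.
\end{lemma}

\begin{proof}
Let $G$ be the union of the paths in $\cP$ and the cycles in $\cC$. Consider a set $A\subseteq V(G)$ that meets each $P\in\cP$ in a proper, possibly empty, initial segment. We call the first vertex of $P$ outside $A$ the \emph{gate} of $A$ on $P$, and we call $A$ \emph{tight} if every edge of $G$ leaving $A$ ends in one of its $n$ gates.

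The empty set is tight. If $A$ and $A'$ are tight, then an edge leaving $A\cup A'$ ends in the later of their two gates on some path, and an edge leaving $A\cap A'$ ends in the earlier one. So $A\cup A'$ and $A\cap A'$ are tight too.

Choose a maximal chain $\emptyset=A_0\subsetneq\dots\subsetneq A_p$ of tight sets, and put $A_{p+1}=V(G)$. The \emph{time} of a vertex $v$ is the least $i$ with $v\in A_i$. Times never decrease along a path of $\cP$. The \emph{span} of a cycle is the smallest interval that contains the times of all its vertices.

\begin{claim}\label{cl:time}
If an edge $e=(u,v)$ of some $P\in\cP$ lies on no cycle of $\cC$, then $u$ and $v$ have different times.
\end{claim}

\begin{claimproof}
By the choice of $\cP$, there are no $n$ disjoint $Z$--$X$ paths in $G-e$. So some set $S$ of at most $n-1$ vertices meets all $Z$--$X$ paths in $G-e$. It has exactly one vertex on each path of $\cP$ other than $P$, and none on $P$. Let $A$ be the set of vertices reachable in $G-e-S$ from the first vertices of the paths in $\cP$. Since $A$ avoids $X$, it contains precisely the vertices of $P$ up to $u$ and, on each other path, precisely the vertices before $S$. Every edge leaving $A$ ends in $S\cup\{v\}$, so $A$ is tight.

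If $u$ and $v$ both had time $i$, then $A_{i-1}\cup(A\cap A_i)$ would be a tight set strictly between $A_{i-1}$ and $A_i$. This contradicts the maximality of the chain.
\end{claimproof}

\begin{claim}\label{cl:span}
Among the cycles of $\cC$ that meet a path of $\cP$, at most $3n$ contain any given time $i$ in their span.
\end{claim}

\begin{claimproof}
Such a cycle whose span is larger than $\{i\}$ contains an edge leaving $A_{i-1}$ or $A_i$, and hence one of at most $2n$ gates. By Claim~\ref{cl:time}, the vertices of time $i$ on a given path of $\cP$ meet at most one cycle of $\cC$. So at most $n$ of the cycles in question have span $\{i\}$.
\end{claimproof}

We now proceed in rounds. At first all paths of $\cP$ are \emph{active}. In round $k$, a cycle of $\cC$ is \emph{eligible} if it meets an active path and its span lies entirely after the intervals $J_1,\dots,J_{k-1}$ chosen so far. If no cycle is eligible, we stop. Otherwise, let $J_k$ be the span of an eligible cycle whose span ends first. Among all cycles of $G$ that meet an active path and have their span within $J_k$, choose $C_k$ with the fewest edges outside the active paths. It need not belong to $\cC$. If $C_k$ meets at most $t$ active paths, we call the round \emph{thin} and make these paths inactive for all later rounds. Otherwise the round is \emph{thick}.

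\begin{claim}\label{cl:segment}
If $P$ is active in round $k$ and meets $C_k$, then $P\cap C_k$ is a path.
\end{claim}

\begin{claimproof}
We may assume that $P$ and $C_k$ share at least two vertices. Let $v$ be the last vertex of $P$ on $C_k$, and let $w$ be the next vertex of $C_k$ after $v$ that lies on $P$. Then $P[w,v]\cup C_k[v,w]$ is a cycle that meets $P$. Its span lies within $J_k$, because times do not decrease along $P$. By the choice of $C_k$, all edges of $C_k[w,v]$ therefore lie on active paths. Hence $C_k[w,v]=P[w,v]$, and this path equals $P\cap C_k$.
\end{claimproof}

Each thin round $k$ gives a lasso starting in $Z$, which consists of $C_k$ and an initial segment of an active path meeting $C_k$. The lassos of two thin rounds $k<k'$ are disjoint. Indeed, the first one has no vertex of time greater than $\max J_k$, so it avoids $C_{k'}$. It also avoids every path that is still active after round $k$. Thus $t$ thin rounds give a solution, and we may assume that there are fewer.

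Then fewer than $t^2$ paths ever become inactive. So some path $P$ that meets at least $L$ cycles of $\cC$ stays active throughout. Each of these cycles is eligible in round~$1$, and if $k$ is the last round in which it is eligible, then its span contains $\max J_k$. By Claim~\ref{cl:span}, there are at least $L/(3n)=t+sn^{t+1}$ rounds. At least $sn^{t+1}$ of them are thick.

For each thick round $k$, list $t+1$ active paths in the cyclic order in which $C_k$ meets them. There are at most $n^{t+1}$ possible lists, so one of them occurs in $s$ rounds. The intervals $J_k$ are disjoint and increasing. Together with Claim~\ref{cl:segment}, this shows that the listed paths and the cycles of these $s$ rounds form a spool. Now apply Lemma~\ref{lem:spool}.
\end{proof}

\subsection{Finding a solution}

\begin{proof}[Proof of Lemma~\ref{lem:routing}]
Let $\cC$ be a largest family of disjoint cycles in $H$. Call $C\in\cC$ \emph{heavy} if there are $n$ disjoint $Z$--$V(C)$ paths in $H$, and \emph{light} otherwise.

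\smallskip
\emph{Case 1: there are at least $2t^2L$ heavy cycles.}
For each heavy cycle $C$, choose $n$ disjoint $Z$--$V(C)$ paths with the fewest edges outside the cycles of $\cC$. By Lemma~\ref{lem:sweep}, we may assume that fewer than $t^2$ of them meet $L$ or more cycles of $\cC$. As $n=t^2+t$, we can select a set $\cQ_C$ of $t$ of these paths that together meet fewer than $tL$ cycles of $\cC$. Form a digraph on the heavy cycles, with an edge from $C$ to $C'\ne C$ if a path of $\cQ_C$ meets $C'$. By Observation~\ref{obs:indep}, there are heavy cycles $C_1,\dots,C_t$ such that the paths of $\cQ_{C_i}$ avoid $C_j$ whenever $i\ne j$.

Identify each $C_i$ into a single vertex $c_i$, and let $Z^*$ be the image of $Z$. A set $S$ of fewer than $t$ vertices misses some $c_i$. The paths of $\cQ_{C_i}$ now share only $c_i$, so $S$ also misses one of them. By Menger's theorem, there are $t$ disjoint paths from $Z^*$ to $\{c_1,\dots,c_t\}$. Undoing the identifications, we obtain $t$ disjoint lassos starting in $Z$.

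\smallskip
\emph{Case 2: there are fewer than $2t^2L$ heavy cycles.}
Let $X$ consist of one vertex from each light cycle. We claim that there are $N$ disjoint $Z$--$X$ paths. If not, some set $S$ with $|S|<N$ meets all $Z$--$X$ paths. Let $R$ be the set of vertices reachable from $Z\setminus S$ in $H-S$. Then $R$ avoids $X$, and $\delta^+(H[R])\ge M-N$. By Theorem~\ref{thm:alon}, $H[R]$ contains $2t^2L+N$ disjoint cycles. Since $\cC$ is largest, at least that many cycles of $\cC$ meet $R$. Each of them lies within $R$ or meets $S$. So at least $2t^2L$ of them lie within $R$, and one of these is light. This contradicts $R\cap X=\emptyset$.

Each of the $N$ paths ends on its own light cycle, and this cycle meets fewer than $n$ of the paths. Since $N=2nt$, Observation~\ref{obs:indep} yields $t$ of the paths none of which meets the cycle of another. These paths and their cycles contain $t$ disjoint lassos starting in $Z$.
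\end{proof}

\section{Putting it all together (Proofs of Theorems~\ref{main:palm} and~\ref{main:structure})}\label{sec:proof}

With $N$ and $M$ as in Section~\ref{sec:route}, define
\[
c(t)=(16N)^{2N-1}M=2^{O(t^3\log t)}.
\]
We first prove a rooted version of Theorem~\ref{main:structure} for $k=1$.

\begin{lemma}\label{lem:fork}
Let $t\ge2$ and $d\in\N$, let $D$ be a digraph with $\delta^+(D)\ge c(t)d$, and let $z\in V(D)$. Then $D$ contains $\bK_t$ as a butterfly minor or a $(1,d)$-nest whose frame starts at $z$.
\end{lemma}

\begin{proof}
Assume that there is no such nest. For $m\in[2N]$ put $d_m=(16N)^{2N-m}Md$. A \emph{stage of size $m$} consists of a binary tree $T$ with $m$ leaves, a $T$-frame $(B_a)$ starting at $z$, and a subdigraph $H\subseteq D$ such that
\begin{itemize}
\item $\delta^+(H)\ge d_m$,
\item $H$ meets the in-trees of the frame precisely in the set $Z=\{r_\ell:\ell\text{ is a leaf of }T\}$, and
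\item $H$ drains into $B_a$ for every inner node $a$.
\end{itemize}
The one-vertex in-tree $z$ and the digraph $H=D$ form a stage of size~$1$.

\begin{claim}\label{cl:nosplit}
In every stage, $Z$ is not $d$-splittable in $H$.
\end{claim}

\begin{claimproof}
Suppose that $P_1\cup H_1$ and $P_2\cup H_2$ are disjoint $d$-balloons in $H$ whose paths $P_1,P_2$ start at $r_{\ell_1},r_{\ell_2}$. Let $a$ be the lowest common ancestor of $\ell_1$ and $\ell_2$, and let $b_i$ be the child of $a$ on the tree path to $\ell_i$. Join the in-trees of the nodes from the root of $T$ down to $a$ into a single in-tree $B$. It has root $r_a$ and contains $z$. Likewise, join the in-trees of the nodes from $b_i$ down to $\ell_i$, followed by $P_i$, into an in-tree $B_i'$.

The in-trees $B,B_1',B_2'$ are disjoint, and $r_a$ has an out-neighbour in each $B_i'$. The digraph $H_i$ meets these three in-trees precisely in the root of $B_i'$, and it drains into $B$. This is a $(1,d)$-nest whose frame starts at $z$, contrary to our assumption.
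\end{claimproof}

\begin{claim}\label{cl:grow}
If there is a stage of size $m<2N$, then there is a stage of size $m+1$.
\end{claim}

\begin{claimproof}
Put $d'=d_{m+1}+1$. Then $d'>2N>m$, and hence
\[
d'+2m(d'+m)\le(4m+1)d'\le16Nd_{m+1}=d_m.
\]
By Claim~\ref{cl:nosplit}, $Z$ is not $d'$-splittable in $H$. Lemma~\ref{lem:drain} therefore gives disjoint in-trees $B_\ell'\subseteq H$ containing $r_\ell$, one for each leaf $\ell$, and a subdigraph $H'\subseteq H$ with $\delta^+(H')\ge d'$. This subdigraph meets each $B_\ell'$ precisely in its root $r_\ell'$, and it drains into $B'_{\ell_0}$ for some leaf $\ell_0$.

Replace each $B_\ell$ by $B_\ell\cup B_\ell'$. As $d'\ge m+1$, the root $r'_{\ell_0}$ has two out-neighbours in $H'$ that are not among the roots $r'_\ell$. Give $\ell_0$ two children, represented by these two vertices as one-vertex in-trees. The new frame and $H'-r'_{\ell_0}$ form a stage of size $m+1$.
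\end{claimproof}

By Claim~\ref{cl:grow}, there is a stage of size $2N$. Its tree has $N$ distinct inner nodes $a_1,\dots,a_N$ such that each $a_i$ has a child $\ell_i$ that is a leaf. Put $z_i=r_{\ell_i}$, and let $Y_i$ be the set of vertices of $H$ that have an out-neighbour in $B_{a_i}$. Each $Y_i$ is a feedback set of $H$, and $\delta^+(H)\ge M$. So Lemma~\ref{lem:routing} gives a set $I\subseteq[N]$ of size $t$ and disjoint out-trees $O_i\subseteq H$ with roots $z_i$, for $i\in I$.

For $i\in I$, join $B_{a_i}$ and $B_{\ell_i}$ into an in-tree $I_i$ with root $z_i$. It meets $H$ only in $z_i$, so the digraphs $I_i\cup O_i$ are pairwise disjoint. For all $i,j\in I$, the out-tree $O_i$ meets $Y_j$ and thus sends an edge to $I_j$. This is a model of $\bK_t$ in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:structure}]
Suppose that $\bK_t$ is not a butterfly minor of $D$. We use induction on $k$, the case $k=1$ being Lemma~\ref{lem:fork}. For $k\ge2$, the induction hypothesis gives a $(k-1,c(t)d)$-nest in $D$. For each leaf $\ell$, apply Lemma~\ref{lem:fork} to $H_\ell$ and $r_\ell$. This gives a $(1,d)$-nest in $H_\ell$ whose top in-tree $B$ contains $r_\ell$. Replace $B_\ell$ by $B_\ell\cup B$, and attach the two leaves of the small nest as children of $\ell$. Their subdigraphs drain into $B$. As they lie in $H_\ell$, they also drain into $B_a$ for every ancestor $a$ of $\ell$. The result is a $(k,d)$-nest.
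\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:palm}]
Let $F$ be a palm on $h$ vertices; we may assume that $h\ge2$. By Theorem~\ref{main:structure}, every digraph of minimum out-degree at least $c(h)^h=2^{O(h^4\log h)}$ contains $\bK_h$ as a butterfly minor or contains an $(h,1)$-nest. In both cases it has $F$ as a butterfly minor, in the second case by Lemma~\ref{lem:nestpalm}.

For the converse, take the complete $d$-ary tree of height $d$, and let $\Gamma_d$ be the digraph in which each of its nodes sends an edge to all its children and all its ancestors. Then $\Gamma_d$ is a palm and $\delta^+(\Gamma_d)\ge d$. By Lemma~\ref{lem:closed}, all butterfly minors of $\Gamma_d$ are palms.
\end{proof}

\section{Consequences}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:subcubic}]
Every subdivision of $F$ has $F$ as a butterfly minor. Conversely, it is well known that a digraph with a subcubic butterfly minor $F$ contains a subdivision of $F$; see, for example, \cite[Section~2]{AS26}. Both statements thus follow from Theorem~\ref{main:palm}.
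\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:packing}]
For (i), Theorem~\ref{main:structure} gives disjoint subdigraphs $H_1,H_2$ of minimum out-degree at least $d$. Let $A$ be a maximal set that contains $V(H_1)$, avoids $V(H_2)$ and induces minimum out-degree at least $d$. A vertex outside $A\cup V(H_2)$ has fewer than $d$ out-neighbours in $A$. Since $c(t)\ge2$, it has at least $d$ out-neighbours outside $A$. So $A$ and its complement form the required partition.

For (ii), put $t=(k^2+3k)/2$ and $j=\lceil\log_2k\rceil$, and let $\delta^+(D)\ge c(t)^jk$. Steiner~\cite[Corollary~11]{Ste22} proved that every digraph with $\bK_t$ as a butterfly minor contains $k$ disjoint cycles of pairwise distinct lengths. By Theorem~\ref{main:structure}, we may therefore assume that $D$ contains $k$ disjoint subdigraphs of minimum out-degree at least $k$. In each of them, the last vertex of a maximal path has $k$ out-neighbours on that path, which gives cycles of $k$ different lengths. We can now choose one cycle from each subdigraph greedily.
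\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semi}]
Sufficiency follows from Theorem~\ref{main:palm} and its version with all edges reversed. For necessity we use a construction from~\cite{ACH19}. Take $\Gamma_d$ and a disjoint reversed copy of it, and add all edges from the reversed copy to $\Gamma_d$. All in- and out-degrees of the resulting digraph are at least $d$. Its vertex set has a partition $(X,Y)$ such that $Y$ induces a palm, $X$ induces the reverse of a palm, and no edge leads from $Y$ to $X$.

The existence of such a partition, with empty parts allowed, passes to butterfly minors. For deletions and for contractions within a part, this follows from Lemma~\ref{lem:closed}. When contracting an edge $(u,v)$ from $X$ to $Y$, put the new vertex into $Y$ if $u$ has out-degree~$1$, and into $X$ otherwise. One part is then unchanged, the other loses a vertex, and no edge from $Y$ to $X$ arises. In a strongly connected digraph, one part of such a partition must be empty.
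\end{proof}

\section{Concluding remarks}\label{sec:conc}

Our bound in Theorem~\ref{main:palm} is exponential, because each application of Lemma~\ref{lem:drain} costs a multiplicative factor. The best lower bound we know is $\Omega(h\sqrt{\log h})$. It follows by taking a transitive tournament for the palm and bidirecting a graph of large minimum degree that has no $K_h$ minor~\cite{Kos84}.

\begin{problem}
Is there a polynomial $p$ such that every digraph of minimum out-degree at least $p(h)$ contains every palm on $h$ vertices as a butterfly minor?
\end{problem}

For subdivisions, our results give a complete answer only in the subcubic case, and the general answer must be different. The bidirected star with three leaves is a palm, but a construction of Thomassen~\cite{Tho85} shows that it is not $\delta^+$-maderian (see also~\cite{GSS22}).

\begin{problem}
Which palms are $\delta^+$-maderian?
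\end{problem}

\end{document}
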